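\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Spar}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\bM}{\overrightarrow{\widetilde{\mathcal M}}}

\title[Strong matrix reducing maximal operators]{Sharp bounds for strong matrix reducing maximal operators in any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

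\begin{document}

\begin{abstract}
We determine the optimal power of the matrix $A_p$ characteristic for the reducing maximal operator over rectangles, for every $1<p<\infty$ and every number $k\ge2$ of parameters. The power is $1/(p-1)$, as for cubes, with a logarithmic factor that cannot be removed. The same holds for the Fefferman--Stein extension to $L^p(\ell^q)$ when $q\ge p$. In this range, a bound by the power $a$ of the $A_p$ characteristic times the power $b$ of the dual directional Fujii--Wilson characteristic holds if and only if $a\ge1/p$ and $(p-1)a+b>1$. For cubes, Cen and Lu proved that the power $1/(p-1)$ is valid for all $q>1$. We show that this is false for rectangles: the power is strictly larger when $q<(p-1)/6$, already for scalar weights in two parameters. The upper estimates rest on a geometric result that involves no weight. Each member of a sparse family of rectangles can be given a local depth function so that, at every point, the number of members of depth at most $t$ is linear in $t$ up to logarithms.
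\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and motivations}
The Hardy--Littlewood maximal inequality has two classical refinements. Fefferman and Stein~\cite{FS} extended it to sequences of functions, and Buckley~\cite{Buckley} found the sharp power $1/(p-1)$ of the $A_p$ characteristic in its weighted form. Cen and Lu~\cite{CL} recently combined the two for the matrix reducing maximal operator over cubes. Their work was motivated by the matrix-weighted theory of singular integrals on product spaces, where the underlying sets are rectangles. This paper treats the reducing maximal operator over rectangles.

Fix a decomposition $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$. A \emph{rectangle} is a product $R=Q_1\times\dots\times Q_k$ of bounded open axis-parallel cubes $Q_i\subset\R^{n_i}$. We write $\av g_R=\fint_Rg$. Let $1<p<\infty$ and $p'=p/(p-1)$. A matrix weight is a locally integrable function $W$ whose values are almost everywhere positive definite Hermitian $d\times d$ matrices. With $\|\cdot\|$ the operator norm, it belongs to $A_p$ if
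\begin{equation}\label{eq:Ap}
 [W]_{A_p}=\sup_R\fint_R\left(\fint_R\|W(x)^{1/p}W(y)^{-1/p}\|^{p'}dy\right)^{p/p'}dx<\infty .
\end{equation}
Here and below, all characteristics are taken over rectangles. For a scalar weight $v$, set
\[
 M_Rv(x)=\sup_{x\in P\subseteq R}\av v_P,\qquad
 [v]_{A_\infty}=\sup_R\frac1{v(R)}\int_RM_Rv ,
\]
where $P$ also runs over rectangles. The dual directional Fujii--Wilson characteristic of $W$ is
\[
 [W]_*=\sup_{e\in\C^d,\ |e|=1}\big[|W^{-1/p}e|^{p'}\big]_{A_\infty}.
\]
It corresponds to the quantity denoted by $[W^{-1/(p-1)}]_{A^{\mathrm{sc}}_{p',\infty}}$ in~\cite{CL}.

By Goldberg~\cite[Proposition~1.2]{Goldberg}, each rectangle has a positive definite Hermitian \emph{reducing matrix} $V_R$ with
\begin{equation}\label{eq:reducing}
 \av{|W^{1/p}\xi|^p}_R^{1/p}\le|V_R\xi|\le\sqrt{2d}\,\av{|W^{1/p}\xi|^p}_R^{1/p},\qquad\xi\in\C^d.
\end{equation}
All our estimates hold for every choice of these matrices. The \emph{strong reducing maximal operator} and its extension to sequences are
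\[
 \tM_Wh(x)=\sup_{R\ni x}\fint_R|V_RW(y)^{-1/p}h(y)|\,dy,\qquad
 \bM_W(h_j)_j=(\tM_Wh_j)_j.
\]
The function $\tM_Wh$ is measurable because its strict superlevel sets are open. We write $\|\bM_W\|_{p,q}$ for the norm from $L^p(\ell^q(\C^d))$ to $L^p(\ell^q)$. For $q=p$ this is the norm of $\tM_W$ on a single function.

For $k=1$ the operator goes back to Christ and Goldberg~\cite{CG,Goldberg}. The sharp single-function bound is due to Isralowitz, Kwon and Pott~\cite{IKP}, and its mixed form to Kakaroumpas and Nieraeth~\cite{KN}. Answering a question of Kakaroumpas and Soler i Gibert~\cite{KS}, Cen and Lu~\cite[Theorems~1.1 and~1.2]{CL} proved that
\begin{equation}\label{eq:CL}
 \|\bM_W\|_{p,q}\lesssim q'\,[W]_{A_p}^{1/p}[W]_*^{1/p}\lesssim q'\,[W]_{A_p}^{1/(p-1)},\qquad k=1,\quad 1<q\le\infty.
\end{equation}

For $k=2$, Domelevo, Kakaroumpas, Petermichl and Soler i Gibert~\cite[Proposition~4.1]{DKPS} proved the single-function boundedness in their study of Journ\'e operators. Vuorinen~\cite{Vuorinen} bounded the biparameter pointwise Christ--Goldberg operator, in which $W(x)^{1/p}$ replaces $V_R$, with the power $2/(p-1)$. Bu, Chen, Hyt\"onen, Yang and Yuan~\cite{BCHYY} developed maximal and embedding inequalities in any number of parameters.

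The standard methods lose a power with each parameter. For instance, the reverse H\"older inequality followed by the unweighted strong maximal theorem leads to the power
\begin{equation}\label{eq:old}
 \frac1p+\frac{k}{p(p-1)}
\end{equation}
for $\tM_W$. The proof of \eqref{eq:CL} uses stopping cubes and sparse domination. Rectangles through a point are not nested, and Barron, Conde-Alonso, Ou and Rey~\cite{BCOR} showed that $(1,1)$ sparse domination fails for the strong maximal function. For the scalar strong maximal function, Ombrosi and Rey~\cite{OR} recently improved the bound obtained by iteration, while Lerner~\cite{Lerner} showed that the linear $A_2$ bound fails by a logarithm.

\subsection{The original problem and the main results}
We consider the product form of the question of~\cite{KS} that was solved for cubes in~\cite{CL}.

\begin{problem}\label{prob}
Let $k\ge2$. Find the infimum of the exponents $a$ such that $\|\bM_W\|_{p,q}\lesssim[W]_{A_p}^a$ for all $W\in A_p$. Does it depend on $k$ or on $q$?
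\end{problem}

Set $L(t)=\log(e+t)$. Our first theorem solves Problem~\ref{prob} for a single function, and more generally for $q\ge p$.

\begin{theorem}[The optimal pure exponent]\label{th:pure}
Let $k\ge2$, $d\ge1$, $1<p<\infty$ and $p\le q\le\infty$. There is $\beta=\beta(k,p)$ such that, for all $t\ge1$,
\begin{equation}\label{eq:pure}
 t^{1/(p-1)}L(t)^{(k-1)/p}\lesssim\sup_{[W]_{A_p}\le t}\|\bM_W\|_{p,q}\lesssim t^{1/(p-1)}L(t)^{\beta}.
\end{equation}
\end{theorem}

Thus the infimum is $1/(p-1)$ and is not attained. Theorem~\ref{th:pure} removes the entire excess $(k-1)/(p(p-1))$ from \eqref{eq:old}, and the number of parameters affects only the logarithm. The upper bound comes from a mixed estimate, for which the admissible powers can be described exactly.

\begin{theorem}[The mixed-characteristic region]\label{th:mixed}
Under the hypotheses of Theorem~\ref{th:pure}, every $W\in A_p$ satisfies
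\begin{equation}\label{eq:mixed}
 \|\bM_W\|_{p,q}\lesssim[W]_{A_p}^{1/p}[W]_*^{1/p}L([W]_*)^{\beta}.
\end{equation}
For $a,b\ge0$, the estimate $\|\bM_W\|_{p,q}\lesssim_{a,b}[W]_{A_p}^a[W]_*^b$ holds for all $W\in A_p$ if and only if
\begin{equation}\label{eq:region}
 a\ge\frac1p,\qquad(p-1)a+b>1.
\end{equation}
\end{theorem}

The region for cubes in~\cite[Theorem~1.2]{CL} is the closure of \eqref{eq:region}. Passing to rectangles removes exactly the segment on the line $(p-1)a+b=1$.

The distinctive feature of \eqref{eq:CL} is that its exponent does not depend on $q$. This feature does not survive in two parameters.

\begin{theorem}[Dependence on the sequence exponent]\label{th:fail}
Let $k\ge2$, $d\ge1$ and $1<p,q<\infty$. For all $t\ge1$,
\begin{equation}\label{eq:fail}
 \sup_{[W]_{A_p}\le t}\|\bM_W\|_{p,q}\gtrsim t^{\frac1p+\frac1{6pq}}.
\end{equation}
In particular, the infimum in Problem~\ref{prob} is strictly larger than $1/(p-1)$ when $q<(p-1)/6$.
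\end{theorem}

For square-summable sequences this applies to all $p>13$. The examples are scalar multiples of the identity matrix.

Our method also applies to positive sparse operators. Call a family $\Spar$ of dyadic rectangles \emph{sparse} if there are pairwise disjoint measurable sets $E_R\subseteq R$, $R\in\Spar$, with $|E_R|\ge|R|/2$.

\begin{corollary}[Sparse operators over rectangles]\label{cor:sparse}
Let $k\ge1$, $1<p<\infty$ and $W\in A_p$. There is $\beta'=\beta'(k,p)$ such that, for every sparse family $\Spar$ in a product dyadic grid, the operator
\[
 \mathcal A_{\Spar,W}h(x)=\sum_{R\in\Spar}\one_R(x)\fint_R|W(x)^{1/p}W(y)^{-1/p}h(y)|\,dy
\]
satisfies
\[
 \|\mathcal A_{\Spar,W}h\|_p\lesssim[W]_{A_p}^{1+\frac1{p(p-1)}}L([W]_{A_p})^{\beta'}\|h\|_p .
\]
\end{corollary}

This is the one-parameter power of Cruz-Uribe, Isralowitz and Moen~\cite{CIM}, which Jiao, Quan, Wu and Xie~\cite{JQWX} showed to be optimal for the Hilbert transform.

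We briefly describe the proof of \eqref{eq:mixed}. The cubes of a sparse family that contain a given point form a chain. Define the depth of such a cube as the number of cubes in the chain that it contains. Then at most $t$ cubes have depth at most $t$. For the rectangles with a corner at the origin, the natural depth is a product of $k$ such numbers. The rectangles of depth at most $t$ then form a hyperbolic cross with about $tL(t)^{k-1}$ elements.

Proposition~\ref{prop:overlap} constructs depth functions with a similar property for an arbitrary sparse family, however its rectangles cross one another. The depth function of $R$ counts an auxiliary weighted family inside $R$, and the Fujii--Wilson condition on $R$ bounds its weighted integral. Since the construction uses no weight, each rectangle may be tested against a different scalar weight. This is what matrix weights require.

For a single scalar measure and coefficients of product form on a product of trees, Carleson embeddings in general dimension were studied by Paparizos and Psaromiligkos~\cite{PP}, who also split the coordinates into two groups. Here the sparse family has no product structure, and the measure changes from one rectangle to the next.

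Three questions are not settled here. We do not determine the exact power of the logarithm in \eqref{eq:pure}. We do not find the optimal exponent for $1<q<p$, where \eqref{eq:fail} is only a lower bound. We also do not obtain the sharp bound for the pointwise Christ--Goldberg operator over rectangles.

\subsection{Organization}
In Section~\ref{sec:main} we list the auxiliary results and derive the three theorems and the corollary from them. Section~\ref{sec:aux} contains their proofs. The central argument is in Subsection~\ref{sub:overlap}.

\subsection{Notation}\label{sub:notation}
\begin{itemize}[leftmargin=*,itemsep=4pt]
\item \textbf{Constants.} Implicit constants in $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $n,k,d,p$ and on any displayed subscripts. Infima of weights are essential infima.

\item \textbf{Dyadic rectangles.} A product grid $\D$ consists of the products of half-open cubes from $k$ fixed dyadic grids. A dyadic rectangle is given the reducing matrix of its interior. We use freely that the strong maximal operator $M$ and its dyadic version $M^\D$ are bounded on $L^2$. A \emph{step function} has bounded support and, for some $\ell$, is constant on each member of $\D$ whose sides all have length $2^{-\ell}$.

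\item \textbf{Groups of variables.} For $I\subseteq\{1,\dots,k\}$ we write $R^I$ for the product of the factors of $R$ with indices in $I$. The empty product is a single point of measure one.

\item \textbf{Packings.} A \emph{packing} is a finite indexed family $(R_\omega,\phi_\omega)_\omega$, where $R_\omega\in\D$, each $\phi_\omega\ge0$ is a step function vanishing outside $R_\omega$, and $\sum_\omega\phi_\omega\le1$. Rectangles may be repeated. The \emph{mass} of $\omega$ is $\alpha_\omega=\av{\phi_\omega}_{R_\omega}$. The \emph{counting function} of the packing is defined on rectangles $P\in\D$ and on points $y$ by
\[
 N(P)=\sum_{\omega:\,R_\omega\supseteq P}\alpha_\omega,\qquad
 N(y)=\sum_{\omega:\,R_\omega\ni y}\alpha_\omega .
\]
Thus $N(P)\ge N(P')$ if $P\subseteq P'$, and $N(y)=N(P)$ for all sufficiently small $P\ni y$.

\item \textbf{Tests.} A \emph{test in $R$} is the counting function of a packing whose rectangles all lie in $R$. The packing $(R,\one_R)$ gives the \emph{trivial test}, which equals one on every subrectangle of $R$. A finite combination of tests in $R$, with nonnegative coefficients of sum at most one, is a test in $R$. The product of a test in $R^I$ and a test in $R^J$, with $J$ the complement of $I$, is a test in $R$. These two facts follow by taking unions of rescaled packings and tensor products of packings, respectively.
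\end{itemize}

\section{Proofs of the main results}\label{sec:main}
\subsection{The auxiliary lemmas}
The first two lemmas reduce the maximal estimate to an embedding for a sparse family.

\begin{lemma}[The matrix kernels]\label{lem:kernel}
Let $W\in A_p$ and $K_R(y)=\|V_RW(y)^{-1/p}\|$. Then $1\le[W]_*\lesssim[W]_{A_p}^{1/(p-1)}$. For each rectangle $R$ there are weights $v_R$ and $\tilde v_R$, with averages at most one on $R$, such that
\begin{align}
 K_R&\lesssim[W]_{A_p}^{1/p}v_R^{1/p'},&[v_R]_{A_\infty}&\le[W]_*,\label{eq:vR}\\
 \|W^{1/p}V_R^{-1}\|&\lesssim\tilde v_R^{1/p},&[\tilde v_R]_{A_\infty}&\lesssim[W]_{A_p}.\label{eq:tvR}
\end{align}
\end{lemma}

\begin{lemma}[Selection]\label{lem:select}
Let $\mathcal F\subset\D$ be finite and let $a_R\ge0$ for $R\in\mathcal F$. There is a sparse family $\Spar\subseteq\mathcal F$ such that
\[
 \Big\|\max_{R\in\mathcal F}a_R\one_R\Big\|_p^p\lesssim\sum_{R\in\Spar}|R|a_R^p .
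\]
\end{lemma}

The next statement is the geometric core of the paper.

\begin{proposition}[Overlap at bounded depth]\label{prop:overlap}
For each $k\ge0$ there are $C_k\ge1$ and $\gamma_k\ge0$ with the following property. Given a packing $(R_\omega,\phi_\omega)_\omega$ in $k$ parameters, one can choose a test $N_\omega$ in each $R_\omega$ so that, for all $P\in\D$ and $t\ge1$,
\begin{equation}\label{eq:overlap}
 \sum_{\substack{\omega:\ R_\omega\supseteq P\\ N_\omega(P)\le t}}\alpha_\omega\le C_k\,t\,L(t)^{\gamma_k}.
\end{equation}
The same inequality holds with a point in place of $P$.
\end{proposition}

\begin{lemma}[Weighted tails of a test]\label{lem:tail}
For each integer $r\ge1$ there is $\theta_r=\theta_r(k)\ge0$ such that, if $[v]_{A_\infty}\le A$ and $N$ is a test in $R$, then
\begin{equation}\label{eq:tail}
 v(\{N>t\})\lesssim_r(A/t)^rL(t)^{\theta_r}v(R),\qquad t\ge1 .
\end{equation}
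\end{lemma}

\begin{proposition}[Embedding with varying weights]\label{prop:embed}
Let $\Spar\subset\D$ be sparse and $A\ge1$. For each $R\in\Spar$, let $v_R$ be a weight with $[v_R]_{A_\infty}\le A$ and $\av{v_R}_R\le1$. Then, with $\beta=\beta(k,p)$ and for all $g\ge0$,
\begin{equation}\label{eq:embed}
 \Big(\sum_{R\in\Spar}|R|\av{v_R^{1/p'}g}_R^p\Big)^{1/p}\lesssim A^{1/p}L(A)^\beta\|g\|_p .
\end{equation}
\end{proposition}

The last two lemmas provide the examples. In both, every factor is one-dimensional.

\begin{lemma}[A hyperbolic weight]\label{lem:hyp}
Let $A\ge2$. There is a positive function $\sigma$ on $\R^k$, nonincreasing in each $|x_i|$ and at least one on $(0,1)^k$, such that $\av\sigma_R\le2^kA\inf_R\sigma$ for every rectangle $R$ and
\[
 \sigma(x)\le\frac2{Ax_1\cdots x_k}\quad\text{on}\quad
 \mathcal H_A=\Big\{x\in(1,\infty)^k:\prod_i(1+\log x_i)\le A/2\Big\}.
\]
\end{lemma}

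\begin{lemma}[A weight built on two lattices]\label{lem:lattice}
For each integer $m\ge2$ there are a weight $w$ on $\R^2$ with $[w]_{A_p}\lesssim m^{6p}$, a square $S$, and pairwise disjoint squares $(B_z)_{z\in Z_0}$ with $\#Z_0\lesssim|S|$, having the following property. Put $\sigma=w^{-1/(p-1)}$. For each $x\in S$ there are at least $m$ indices $z$ for which some rectangle $R$ satisfies
\begin{equation}\label{eq:layer}
 x\in R,\qquad B_z\subseteq R,\qquad|R|\eqsim1,\qquad w(R)\sigma(B_z)^{p-1}\gtrsim m^{6p}.
\end{equation}
The side lengths of these rectangles are bounded in terms of $m$.
\end{lemma}

\subsection{The upper estimates}
\begin{proof}[Proof of \eqref{eq:mixed} and of the upper bound in \eqref{eq:pure}]
For $g\ge0$ define
\[
 \K g(x)=\sup_{R\ni x}\av{K_Rg}_R,
\]
so that $\tM_Wh\le\K|h|$. Let $\Lambda$ denote the right side of \eqref{eq:mixed}.

\emph{One grid.} Let $\mathcal F\subset\D$ be finite. Apply Lemma~\ref{lem:select} with $a_R=\av{K_Rg}_R$, then \eqref{eq:vR} and Proposition~\ref{prop:embed} with $A=[W]_*$. This gives
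\[
 \Big\|\max_{R\in\mathcal F}\av{K_Rg}_R\one_R\Big\|_p
 \lesssim[W]_{A_p}^{1/p}\Big(\sum_{R\in\Spar}|R|\av{v_R^{1/p'}g}_R^p\Big)^{1/p}
 \lesssim\Lambda\|g\|_p .
\]
By monotone convergence, the same bound holds for the supremum over $\D$.

\emph{All rectangles.} By the one-third trick in each factor (see \cite[Subsection~2.2]{CL}), there are $3^n$ product grids such that every rectangle $R$ lies in a member $R'$ of one of them with $|R'|\le6^n|R|$. By \eqref{eq:reducing}, $|V_R\xi|\lesssim|V_{R'}\xi|$ for all $\xi$. Hence $\av{K_Rg}_R\lesssim\av{K_{R'}g}_{R'}$, and
\begin{equation}\label{eq:K}
 \|\K g\|_p\lesssim\Lambda\|g\|_p .
\end{equation}

\emph{Sequences.} We use the positivity argument of~\cite[Subsection~2.6]{CL}. Let $F=\|(h_j)_j\|_{\ell^q}$. For $q=\infty$, we have $\sup_j\K|h_j|\le\K F$. For $p\le q<\infty$, define $g_j$ by $g_j^p=|h_j|^qF^{p-q}$ on $\{F>0\}$, and $g_j=0$ elsewhere. Then $\sum_jg_j^p=F^p$ and $|h_j|=g_j^{p/q}F^{1-p/q}$. H\"older's inequality in each average yields
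\[
 \sum_j(\K|h_j|)^q\le(\K F)^{q-p}\sum_j(\K g_j)^p .
\]
Raise this to the power $p/q$, integrate, and use H\"older's inequality and \eqref{eq:K}:
\[
 \|(\K|h_j|)_j\|_{L^p(\ell^q)}^p\le\|\K F\|_p^{p(1-p/q)}\Big(\sum_j\|\K g_j\|_p^p\Big)^{p/q}\lesssim\Lambda^p\|F\|_p^p .
\]
This is \eqref{eq:mixed}. Since $[W]_*\lesssim[W]_{A_p}^{1/(p-1)}$ and $\frac1p+\frac1{p(p-1)}=\frac1{p-1}$, the upper bound in \eqref{eq:pure} follows.
\end{proof}

\subsection{Sharpness and the mixed characterization}\label{sub:sharp}
All our examples have the form $W=wI_d$. With $\sigma=w^{-1/(p-1)}$, we then have $[W]_{A_p}=\sup_R\av w_R\av\sigma_R^{p-1}$ and $[W]_*=[\sigma]_{A_\infty}$. The lower inequality in \eqref{eq:reducing} gives
\begin{equation}\label{eq:lower}
 \tM_Wh(x)\ge\av w_R^{1/p}\av{w^{-1/p}|h|}_R,\qquad x\in R .
\end{equation}
Below, $e$ is a fixed unit vector. Taking $w=1$ and $h=e\one_R$ shows that the suprema in \eqref{eq:pure} and \eqref{eq:fail} are at least one. So only large $t$ need be considered.

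It suffices to construct examples with one-dimensional factors, and possibly with fewer factors. Indeed, let the weight depend on one coordinate from each factor used. Averages over rectangles then reduce to averages over their projections, so our upper bounds for the characteristics are preserved. Multiply the test functions by the indicator of $(0,H')$ in each remaining coordinate, where $H'$ exceeds the sides of all rectangles used in \eqref{eq:lower}. Each such rectangle extends to a product of cubes whose remaining sides lie in $(0,H')$ and contain any prescribed coordinates from that interval. The lower bounds for the norm are therefore unchanged.

\begin{proof}[Proof of the lower bound in \eqref{eq:pure}]
Let $\sigma$ be given by Lemma~\ref{lem:hyp}, and let $w=\sigma^{1-p}$. Then
\begin{equation}\label{eq:hypchar}
 [W]_{A_p}\le(2^kA)^{p-1},\qquad[W]_*\le2^kA .
\end{equation}
Take the single function $h=w^{1/p}e\one_{(0,1)^k}$, which has $\|h\|_p\le1$. For $x\in\mathcal H_A$, let $R=\prod_i(0,2x_i)$. On $\prod_i(x_i,2x_i)$ we have $\sigma\le\sigma(x)$, so $\av w_R\gtrsim(Ax_1\cdots x_k)^{p-1}$. By \eqref{eq:lower},
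\[
 (\tM_Wh(x))^p\gtrsim\frac{A^{p-1}}{x_1\cdots x_k},\qquad x\in\mathcal H_A .
\]
The substitution $s_i=1+\log x_i$ shows that, for large $A$,
\[
 \int_{\mathcal H_A}\frac{dx}{x_1\cdots x_k}=\big|\{s\in(1,\infty)^k:s_1\cdots s_k\le A/2\}\big|\gtrsim A(\log A)^{k-1}.
\]
For the last inequality, restrict $s_1,\dots,s_{k-1}$ to $(1,(A/4)^{1/(k-1)})$. Then $s_k$ ranges over an interval of length at least $A/(4s_1\cdots s_{k-1})$. We conclude that
\begin{equation}\label{eq:hyplower}
 \|\bM_W\|_{p,q}\gtrsim A(\log A)^{(k-1)/p}.
\end{equation}
Choose $A=2^{-k}t^{1/(p-1)}$ to finish the proof of Theorem~\ref{th:pure}.
\end{proof}

\begin{proof}[Proof of the characterization in Theorem~\ref{th:mixed}]
Suppose that \eqref{eq:region} holds, and put $\delta=(p-1)a+b-1>0$. By Lemma~\ref{lem:kernel},
\[
 [W]_{A_p}^{a-1/p}[W]_*^b\gtrsim_a[W]_*^{1/p+\delta}\gtrsim_\delta[W]_*^{1/p}L([W]_*)^\beta .
\]
Hence \eqref{eq:mixed} implies the required estimate.

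Conversely, suppose that the estimate holds. By \eqref{eq:hypchar} and \eqref{eq:hyplower},
\[
 A(\log A)^{(k-1)/p}\lesssim_{a,b}A^{(p-1)a+b}
\]
for all large $A$. As $k\ge2$, this forces $(p-1)a+b>1$.

For the other condition we use the power weight from~\cite[Subsection~2.3]{CL}. Let $w(x)=|x_1|^{-1+\varepsilon}$ on $\R$, with $0<\varepsilon<1/2$. Every interval $R$ satisfies $\av w_R\lesssim\varepsilon^{-1}\inf_Rw$ and $\sup_R\sigma\lesssim\av\sigma_R$. Thus $[W]_{A_p}\lesssim\varepsilon^{-1}$ and $[W]_*\lesssim1$. The function $h=w^{1/p}e\one_{(1/2,1)}$ has norm at most one, and \eqref{eq:lower} gives $\tM_Wh\ge\frac12\varepsilon^{-1/p}$ on $(0,1)$. Letting $\varepsilon\to0$ shows that $a\ge1/p$.
\end{proof}

\subsection{Small sequence exponents}
\begin{proof}[Proof of Theorem~\ref{th:fail}]
By the reduction in Subsection~\ref{sub:sharp}, we may work on $\R\times\R$. Take $w$ from Lemma~\ref{lem:lattice} and set
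\[
 h_z=\sigma(B_z)^{-1/p}\sigma^{1/p}\one_{B_z}e,\qquad z\in Z_0 .
\]
These functions have norm one and disjoint supports, so
\[
 \|(h_z)_z\|_{L^p(\ell^q)}^p=\#Z_0\lesssim|S|.
\]
We have $w^{-1/p}|h_z|=\sigma(B_z)^{-1/p}\sigma\one_{B_z}$. If $x$, $z$ and $R$ satisfy \eqref{eq:layer}, then \eqref{eq:lower} gives
\[
 \tM_Wh_z(x)\gtrsim w(R)^{1/p}\sigma(B_z)^{1/p'}\gtrsim m^6 .
\]
At every $x\in S$ this holds for at least $m$ indices. Therefore
\[
 \|\bM_W\|_{p,q}\gtrsim m^{6+1/q},\qquad[W]_{A_p}\lesssim m^{6p}.
\]
Taking $m$ comparable to a small multiple of $t^{1/(6p)}$ proves \eqref{eq:fail}. The exponent there exceeds $\frac1p+\frac1{p(p-1)}$ exactly when $6q<p-1$.
\end{proof}

\subsection{The sparse estimate}
\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $g\ge0$. Insert $V_R^{-1}V_R$ between the two powers of $W$, and apply \eqref{eq:vR} and \eqref{eq:tvR}:
\[
 \int g\,\mathcal A_{\Spar,W}h\lesssim[W]_{A_p}^{1/p}\sum_{R\in\Spar}|R|\av{\tilde v_R^{1/p}g}_R\av{v_R^{1/p'}|h|}_R .
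\]
Use H\"older's inequality in $R$, followed by Proposition~\ref{prop:embed} at the exponents $p'$ and $p$. The result is at most a constant times
\[
 [W]_{A_p}^{1/p}[W]_{A_p}^{1/p'}[W]_*^{1/p}L([W]_{A_p})^{\beta'}\|g\|_{p'}\|h\|_p ,
\]
with $\beta'=\beta(k,p)+\beta(k,p')$. Duality and $[W]_*\lesssim[W]_{A_p}^{1/(p-1)}$ complete the proof.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{The matrix kernels and the selection}
Both arguments in this subsection are standard. We include them to show that they lose no power of the characteristic over rectangles.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The inner integral in \eqref{eq:Ap} is finite for some $x$ at which $W(x)$ is invertible. Hence $\|W^{-1/p}\|\in L^{p'}(R)$ for every $R$. Let $V_R'$ be a reducing matrix for the norm $\xi\mapsto\av{|W^{-1/p}\xi|^{p'}}_R^{1/p'}$. The norm of a matrix is comparable to the largest length of its columns. Consequently, for every constant matrix $B$,
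\[
 \av{\|W^{1/p}B\|^p}_R^{1/p}\eqsim\|V_RB\|,\qquad
 \av{\|W^{-1/p}B\|^{p'}}_R^{1/p'}\eqsim\|V_R'B\| .
\]
Take $B=W(x)^{1/p}$ in the second comparison and use \eqref{eq:Ap}. Then take $B=V_R'$ in the first and $B=V_R$ in the second. Since norms are invariant under adjoints, we obtain
\begin{equation}\label{eq:kernelsize}
 \av{K_R^{p'}}_R^{1/p'}\eqsim\|V_RV_R'\|\eqsim\av{\|V_R'W^{1/p}\|^p}_R^{1/p}\lesssim[W]_{A_p}^{1/p}.
\end{equation}

Suppose that a scalar weight satisfies $\av v_P\av{v^{-s}}_P^{1/s}\le C_0$ for some $s>0$ and all rectangles $P$. Jensen's inequality gives $\av v_P\le C_0\av{v^{1/2}}_P^2$. Thus $M_Rv\le C_0(M(v^{1/2}\one_R))^2$, and $[v]_{A_\infty}\lesssim C_0$; compare~\cite[Proposition~2.2]{HP}.

For $v=|W^{-1/p}e|^{p'}$ we have $|V_P'e|\,v^{-1/p'}\le\|V_P'W^{1/p}\|$. Averaging the $p$th power and using \eqref{eq:kernelsize} gives the hypothesis above with $s=p-1$ and $C_0\lesssim[W]_{A_p}^{1/(p-1)}$. This proves the upper bound for $[W]_*$. The lower bound follows from $M_Rv\ge\av v_R$ on $R$.

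For $v=|W^{1/p}e|^p$ we have $|V_Pe|\,v^{-1/p}\le K_P$. Averaging the $p'$th power gives the hypothesis with $s=1/(p-1)$ and $C_0\lesssim[W]_{A_p}$. Hence $[|W^{1/p}e|^p]_{A_\infty}\lesssim[W]_{A_p}$.

Finally, let $e_1,\dots,e_d$ be the standard basis. Define $v_R$ and $\tilde v_R$ by normalizing
\[
 \sum_{i=1}^d|W^{-1/p}V_Re_i|^{p'}\eqsim K_R^{p'},\qquad
 \sum_{i=1}^d|W^{1/p}V_R^{-1}e_i|^p\eqsim\|W^{1/p}V_R^{-1}\|^p
\]
to have average one on $R$. Before normalization, the averages are $\lesssim[W]_{A_p}^{p'/p}$ by \eqref{eq:kernelsize} and at most $d$ by \eqref{eq:reducing}, respectively. By sublinearity of the local maximal operators, the $A_\infty$ characteristic of a sum is at most the largest characteristic of a summand. This proves \eqref{eq:vR} and \eqref{eq:tvR}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
We use the selection rule of C\'ordoba and Fefferman~\cite{CF}. List $\mathcal F$ in order of nonincreasing $a_R$. Select $R$ if at most half of it is covered by the rectangles already selected, and let $E_R$ be its uncovered part. The selected family $\Spar$ is sparse.

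Let $O_\lambda$ be the union of the selected rectangles with $a_R>\lambda$. Every $R\in\mathcal F$ with $a_R>\lambda$ has at least half of its measure in $O_\lambda$. Hence
\[
 \Big|\Big\{\max_{R\in\mathcal F}a_R\one_R>\lambda\Big\}\Big|\le|\{M^\D\one_{O_\lambda}\ge1/2\}|\lesssim\sum_{R\in\Spar,\ a_R>\lambda}|R| .
\]
Integrate against $p\lambda^{p-1}d\lambda$.
\end{proof}

\subsection{The overlap estimate}\label{sub:overlap}
\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
We use induction on $k$. For $k=0$ the space is one point and $\sum_\omega\alpha_\omega\le1$. So trivial tests work, with $C_0=1$ and $\gamma_0=0$.

Let $k\ge1$, and suppose that \eqref{eq:overlap} holds in fewer than $k$ parameters with the common bound $\Psi(t)=CtL(t)^\gamma$. Indices of mass zero do not contribute to \eqref{eq:overlap}. Give them trivial tests and discard them.

\smallskip
\emph{Step 1: tests in one group of variables.}
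Fix $I\subseteq\{1,\dots,k-1\}$, possibly empty, and let $J=\{1,\dots,k\}\setminus I$. For each point $z$ in the $J$ variables, the slice
\[
 \big(R_\omega^I,\phi_\omega(\cdot,z)\big)_\omega
\]
is a packing in $|I|<k$ parameters. Its masses are
\[
 \psi_\omega(z)=\av{\phi_\omega(\cdot,z)}_{R_\omega^I}.
\]
The function $\psi_\omega$ vanishes outside $R_\omega^J$ and has average $\alpha_\omega$ on $R_\omega^J$. The induction hypothesis provides tests $N_\omega^z$ in $R_\omega^I$ for this slice.

The slices are constant as $z$ ranges over a sufficiently small dyadic cell, and only finitely many cells give nonzero slices. We choose the same tests throughout each cell. Then
\[
 S_\omega^I=\frac12+\frac12\,\frac{\int N_\omega^z\,\psi_\omega(z)\,dz}{\int\psi_\omega(z)\,dz}
\]
is a finite convex combination of tests in $R_\omega^I$, where the constant stands for a multiple of the trivial test. So $S_\omega^I$ is a test in $R_\omega^I$, and it is at least $1/2$ on every subrectangle of $R_\omega^I$.

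\smallskip
\emph{Step 2: packings in the complementary variables.}
For a dyadic rectangle $U$ in the $I$ variables and an integer $j\ge0$, let
\[
 \Omega(U,j)=\{\omega:R_\omega^I\supseteq U,\ S_\omega^I(U)\le2^j\}.
\]
For $\omega\in\Omega(U,j)$ define the step function
\[
 \psi_\omega^{U,j}(z)=\frac{\psi_\omega(z)}{\Psi(2^{j+2})}\,\one_{\{z:\,N_\omega^z(U)\le2^{j+2}\}}(z).
\]
The induction hypothesis, applied to the slice at $z$ and the rectangle $U$, says that
\[
 \sum_{\omega\in\Omega(U,j)}\psi_\omega^{U,j}(z)\le1 .
\]
Thus $(R_\omega^J,\psi_\omega^{U,j})_{\omega\in\Omega(U,j)}$ is a packing in the $J$ variables.

For $\omega\in\Omega(U,j)$, the mean of $N_\omega^z(U)$ with respect to the normalized measure $\psi_\omega(z)\,dz$ is at most $2^{j+1}$. By Chebyshev's inequality, the indicator above retains at least half of $\int\psi_\omega$. The new masses therefore satisfy
\begin{equation}\label{eq:newmass}
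 \av{\psi_\omega^{U,j}}_{R_\omega^J}\ge\frac{\alpha_\omega}{2\Psi(2^{j+2})}.
\end{equation}

Now fix $\omega$ and take $U=R_\omega^I$. In the packing just constructed, keep only the indices $\omega'$ with $R_{\omega'}^J\subseteq R_\omega^J$. Let $T_\omega^{I,j}$ be the resulting counting function. It is a test in $R_\omega^J$.

\smallskip
\emph{Step 3: definition of $N_\omega$.}
Choose $j_0\ge0$ so that $2^{j_0}$ bounds all the finitely many tests $S_\omega^I$. For dyadic $P\subseteq R_\omega$, set
\begin{equation}\label{eq:defN}
 N_\omega(P)=2^{-k-1}\sum_{I\subseteq\{1,\dots,k-1\}}S_\omega^I(P^I)\Big(1+\sum_{j=0}^{j_0}\frac{T_\omega^{I,j}(P^J)}{(j+1)^2}\Big),
\end{equation}
with $J$ the complement of $I$ in each term. This is a combination of products of tests. The coefficients have sum at most $2^{-k-1}\cdot2^{k-1}\cdot3<1$. Hence \eqref{eq:defN} defines a test in $R_\omega$.

\smallskip
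\emph{Step 4: the count.}
Fix $P$ and $t\ge1$, and consider the indices in the sum \eqref{eq:overlap}. For each of them, \eqref{eq:defN} gives
\[
 \tfrac12\le S_\omega^I(P^I)\le2^{k+1}t\qquad\text{for every }I .
\]
Let $j_I(\omega)$ be the least $j\ge0$ with $S_\omega^I(P^I)\le2^j$. Then
\begin{equation}\label{eq:class}
 2^{j_I(\omega)-1}\le S_\omega^I(P^I)\le2^{j_I(\omega)},\qquad j_I(\omega)\le j_0,\qquad j_I(\omega)\lesssim_kL(t).
\end{equation}
Group the indices according to the vector $(j_I(\omega))_I$. The number of classes is $\lesssim_kL(t)^{2^{k-1}}$.

Fix a nonempty class $\mathcal C$, with common values $j_I$. Choose $\omega\in\mathcal C$ whose cube in the $k$th factor is largest. All rectangles in the class contain $P$, so their cubes are nested in each factor. For $\omega'\in\mathcal C$, let $I(\omega')$ be the set of factors in which the cube of $\omega'$ strictly contains that of $\omega$. By the choice of $\omega$, we have $I(\omega')\subseteq\{1,\dots,k-1\}$.

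If $I(\omega')=I$, then
\[
 P^I\subseteq R_\omega^I\subseteq R_{\omega'}^I,\qquad
 P^J\subseteq R_{\omega'}^J\subseteq R_\omega^J .
\]
Monotonicity of counting functions gives
\[
 S_{\omega'}^I(R_\omega^I)\le S_{\omega'}^I(P^I)\le2^{j_I}.
\]
Thus $\omega'\in\Omega(R_\omega^I,j_I)$, and $\omega'$ is counted in $T_\omega^{I,j_I}(P^J)$. Combining \eqref{eq:newmass}, \eqref{eq:defN} and \eqref{eq:class}, we get
\[
 t\ge N_\omega(P)\gtrsim_k\frac{2^{j_I}}{(j_I+1)^2\,\Psi(2^{j_I+2})}\sum_{\substack{\omega'\in\mathcal C\\I(\omega')=I}}\alpha_{\omega'}
 \gtrsim_kL(t)^{-\gamma-2}\sum_{\substack{\omega'\in\mathcal C\\I(\omega')=I}}\alpha_{\omega'} .
\]
Summing over $I$ and over the classes proves \eqref{eq:overlap} with $\gamma_k=\gamma+2+2^{k-1}$. For a point $y$, apply \eqref{eq:overlap} to a sufficiently small $P\ni y$.
\end{proof}

\subsection{The tails and the embedding}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
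Let $N$ be the counting function of a packing $(R_\omega,\phi_\omega)_\omega$ inside $R$. Then
\begin{equation}\label{eq:firstmoment}
 \int Nv=\sum_\omega\alpha_\omega v(R_\omega)=\int\sum_\omega\phi_\omega\av v_{R_\omega}\le\int_RM_Rv\le A\,v(R).
\end{equation}
This proves \eqref{eq:tail} for $r=1$, with $\theta_1=0$.

Assume that \eqref{eq:tail} holds for some $r$ and for all tests. Put $\tau=t/(2C_kL(t)^{\gamma_k})$. If $\tau<1$, then $t$ is bounded in terms of $k$, and the estimate for $r+1$ is trivial because $A\ge1$.

Suppose that $\tau\ge1$, and apply Proposition~\ref{prop:overlap} to the packing defining $N$. At any point $y$, the indices with $y\in R_\omega$ and $N_\omega(y)\le\tau$ have total mass at most $t/2$. Hence
\[
 \sum_\omega\alpha_\omega\one_{\{N_\omega>\tau\}}\ge t/2\qquad\text{on }\{N>t\}.
\]
Integrate against $v$, apply the induction hypothesis to each $N_\omega$, and use \eqref{eq:firstmoment}:
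\[
 v(\{N>t\})\lesssim_r\frac1t\Big(\frac A\tau\Big)^rL(t)^{\theta_r}\sum_\omega\alpha_\omega v(R_\omega)
 \lesssim_r\Big(\frac At\Big)^{r+1}L(t)^{\theta_r+r\gamma_k}v(R).
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
We may assume that $\Spar$ is finite. Let $\phi_R$ be the conditional expectation of $\one_{E_R}$ on a dyadic generation finer than all sides of all members of $\Spar$. Then $(R,\phi_R)_{R\in\Spar}$ is a packing whose masses are at least $1/2$. Take the tests $N_R$ from Proposition~\ref{prop:overlap}, and partition each $R$ into the sets
\begin{align*}
 G_{R,0}&=\{y\in R:N_R(y)\le A\},\\
 G_{R,i}&=\{y\in R:2^{i-1}A<N_R(y)\le2^iA\},\qquad i\ge1 .
\end{align*}
Fix an integer $r$ with $r(p-1)\ge2$. Proposition~\ref{prop:overlap} and Lemma~\ref{lem:tail} give, for every $i\ge0$,
\[
 \sum_{R\in\Spar}\one_{G_{R,i}}\lesssim2^iA\,L(2^iA)^{\gamma_k},\qquad
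 \frac{v_R(G_{R,i})}{|R|}\lesssim2^{-ir}L(2^iA)^{\theta_r}.
\]
By H\"older's inequality,
\begin{align*}
 \sum_{R\in\Spar}|R|\av{v_R^{1/p'}g\one_{G_{R,i}}}_R^p
 &\le\sum_{R\in\Spar}\Big(\frac{v_R(G_{R,i})}{|R|}\Big)^{p-1}\int_{G_{R,i}}g^p\\
 &\lesssim2^{-i}A\,L(2^iA)^{\gamma_k+(p-1)\theta_r}\|g\|_p^p .
\end{align*}
Take $p$th roots and sum in $i$ by Minkowski's inequality. Since $L(2^iA)\le(i+1)L(A)$, we obtain \eqref{eq:embed} with $\beta=(\gamma_k+(p-1)\theta_r)/p$.
\end{proof}

\subsection{The two weights}
The first weight is a Rubio de Francia series. The use of a hyperbolic family of rectangles to gain a logarithm follows Lerner's planar example~\cite{Lerner}.

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
On $\R$, let $g_0=\one_{[-1,1]}$ and $g_{j+1}(s)=|s|^{-1}\int_0^{|s|}g_j$, with $g_{j+1}(0)=1$. These functions are even, nonincreasing in $|s|$, at most one, and equal to one on $[-1,1]$.

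If an interval $I$ contains $s$, then $\av{g_j}_I\le2g_{j+1}(s)$. To see this, let $s>0$. If $|I|\ge s$, then $\av{g_j}_I\le2g_{j+1}(|I|)\le2g_{j+1}(s)$. Otherwise $I$ has endpoints $0<a<b$, and $\av{g_j}_I\le g_{j+1}(b)\le g_{j+1}(s)$.

Define
\[
 \sigma(x)=\sum_{j\ge0}A^{-j}g_j(x_1)\cdots g_j(x_k).
\]
For $x\in R$, the preceding estimate gives $\av\sigma_R\le2^kA\sigma(x)$. Positivity, monotonicity and the lower bound on $(0,1)^k$ are clear.

For $s>1$ we have $g_0(s)=0$ and $g_1(s)=1/s$. Inductively, $g_j(s)\le(1+\log s)^{j-1}/s$ for $j\ge1$, because
\[
 s\,g_{j+1}(s)\le1+\frac{(1+\log s)^j-1}j\le(1+\log s)^j .
\]
On $\mathcal H_A$ it follows that $\sigma(x)\le(Ax_1\cdots x_k)^{-1}\sum_{j\ge1}2^{1-j}$, as required.
\end{proof}

The second weight uses two point sets that no rectangle of small area can meet simultaneously. This idea is taken from the counterexample of Barron, Conde-Alonso, Ou and Rey~\cite{BCOR}. We place the singularities of $w$ on one set and those of its dual weight on the other.

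\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
\emph{The point sets.}
Let
\[
 \Gamma=\{(a+b\sqrt2,a-b\sqrt2):a,b\in\mathbb Z\},\qquad\Gamma_0=2\Gamma,\qquad\Gamma_1=(1,1)+2\Gamma .
\]
Distinct points $z,z'\in\Gamma$ satisfy $|z_1-z_1'||z_2-z_2'|\ge1$. So a rectangle of area less than one contains at most one point of $\Gamma$, and any rectangle $R$ contains at most $1+|R|$ points.

Choose $c_0\ge1$ so that every open square of side $c_0$ meets both $\Gamma_0$ and $\Gamma_1$. With $u=3+2\sqrt2$, the map $(x_1,x_2)\mapsto(ux_1,x_2/u)$ preserves each of these sets. Therefore every rectangle with sides $c_0u^j$ and $c_0u^{-j}$, $j\in\mathbb Z$, meets both of them.

Put $H=4c_0u^m$ and $Z_\nu=\Gamma_\nu\cap[0,H]^2$ for $\nu=0,1$. Then $\#Z_\nu\lesssim H^2$. Distinct points of $Z_0\cup Z_1$ differ by at least $1/H$ in each coordinate. Let
\[
 \varepsilon_0=m^{-2p'},\qquad\varepsilon_1=m^{-2p}.
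\]
Thus $\varepsilon_\nu\le m^{-2}$, $H^{\varepsilon_\nu}\eqsim1$ and $\varepsilon_1^{-1}=\varepsilon_0^{-(p-1)}=m^{2p}$.

We need one lattice sum. For $c\in\R^2$ and $\ell_1,\ell_2\ge0$, set $\delta_i(z)=\ell_i+|c_i-z_i|$ and $\pi(z)=\delta_1(z)\delta_2(z)$. Then
\begin{equation}\label{eq:latticesum}
 \sum_{z\in Z_\nu,\ \pi(z)\ge1/9}\pi(z)^{-1+\varepsilon_\nu}\lesssim m^2 .
\end{equation}
Indeed, group the terms by the conditions $2^a\le\delta_1<2^{a+1}$ and $2^b\le\delta_2<2^{b+1}$. A nonempty group has $2^{a+b}\gtrsim1$, so it contains $\lesssim\min\{2^{a+b},H^2\}$ points. Its contribution is $\lesssim H^{2\varepsilon_\nu}\lesssim1$. All but at most one of the points satisfy $\delta_1\ge1/(2H)$, and any two values of $\delta_1$ differ by at most $H$. Hence only $O(m)$ values of $a$ occur. The same is true of $b$, and \eqref{eq:latticesum} follows.

\smallskip
\emph{The weight and its characteristic.}
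For $z\in Z_\nu$, let $\varphi_z(x)=(|x_1-z_1||x_2-z_2|)^{-1+\varepsilon_\nu}$. Define
\[
 s_\nu=m^2+\sum_{z\in Z_\nu}\varphi_z,\qquad w=s_1s_0^{1-p},\qquad\sigma=s_0s_1^{-1/(p-1)}.
\]
Writing $\rho_\nu(R)=\av{s_\nu}_R/\inf_Rs_\nu$, we have
\begin{equation}\label{eq:jones}
 \av w_R\av\sigma_R^{p-1}\le\rho_1(R)\rho_0(R)^{p-1}.
\end{equation}

Fix $R$, and define $\pi(z)$ using its center $c$ and side lengths $\ell_1,\ell_2$. Let $3R$ be the concentric rectangle with tripled sides. Integrating one variable at a time gives, for $z\in Z_\nu$,
\begin{equation}\label{eq:oneterm}
 \inf_R\varphi_z\ge\pi(z)^{-1+\varepsilon_\nu},\qquad
 \av{\varphi_z}_R\lesssim\pi(z)^{-1+\varepsilon_\nu}\cdot
 \begin{cases}\varepsilon_\nu^{-2},&z\in3R,\\ \varepsilon_\nu^{-1},&z\notin3R.\end{cases}
\end{equation}
Here a factor $\varepsilon_\nu^{-1}$ arises only for a coordinate in which $z$ lies in the tripled side. Thus $\rho_\nu(R)\lesssim\varepsilon_\nu^{-2}$ always, and $\rho_\nu(R)\lesssim\varepsilon_\nu^{-1}$ if $3R$ misses $Z_\nu$.

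If $|R|<1/9$, then $3R$ misses at least one of $Z_0$ and $Z_1$. The right side of \eqref{eq:jones} is then $\lesssim m^{4p}m^{2p}=m^{6p}$.

If $|R|\ge1/9$, then $\pi(z)\ge|R|\ge1/9$ for all $z$. The number of points of $Z_\nu$ in $3R$ is $\lesssim\min\{|R|,H^2\}$. By \eqref{eq:oneterm}, these points contribute $\lesssim\varepsilon_\nu^{-2}$ to $\av{s_\nu}_R$. By \eqref{eq:latticesum}, the others contribute $\lesssim\varepsilon_\nu^{-1}m^2\le\varepsilon_\nu^{-2}$. Since $s_\nu\ge m^2$, we get $\rho_\nu(R)\lesssim\varepsilon_\nu^{-2}m^{-2}$. The right side of \eqref{eq:jones} is now $\lesssim m^{8p}m^{-2p}=m^{6p}$. Hence $[w]_{A_p}\lesssim m^{6p}$.

\smallskip
\emph{The squares and the rectangles.}
For $z\in Z_0\cup Z_1$, let $B_z$ be the open square with center $z$ and side $1/H$. These squares are pairwise disjoint. If $z\in Z_\nu$, then $\int_{B_z}\varphi_z\gtrsim\varepsilon_\nu^{-2}$.

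For $x\in B_z$ and $z'\in Z_{1-\nu}$ we have $|x_i-z_i'|\ge|z_i-z_i'|/2$. Applying \eqref{eq:latticesum} with $c=z$ and $\ell_1=\ell_2=0$ gives $s_{1-\nu}\lesssim m^2$ on $B_z$. Consequently, for $z\in Z_0$ and $z'\in Z_1$,
\begin{equation}\label{eq:cores}
 w(B_{z'})\sigma(B_z)^{p-1}\gtrsim\varepsilon_1^{-2}m^{-2(p-1)}\cdot\varepsilon_0^{-2(p-1)}m^{-2}=m^{6p}.
\end{equation}

Let $S=(0,H/2)^2$, so that $\#Z_0\lesssim|S|$. For $x\in S$ and $0\le j\le m$, the rectangles
\[
 x+(c_0u^j,2c_0u^j)\times(c_0u^{-j},2c_0u^{-j})
\]
are pairwise disjoint and lie in $[0,H]^2$. Each contains some $z\in Z_0$ and some $z'\in Z_1$. The larger rectangle
\[
 R=x+(-c_0u^j,3c_0u^j)\times(-c_0u^{-j},3c_0u^{-j})
\]
has area $16c_0^2$ and contains $x$, $B_z$ and $B_{z'}$. By \eqref{eq:cores}, it satisfies \eqref{eq:layer}. Different values of $j$ give different points $z$, which completes the proof.
\end{proof}

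\end{document}
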